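\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\A}{\mathscr{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\luc}{{\mathscr{LUC}}}
\newcommand{\wap}{{\mathscr{WAP}}}
\newcommand{\ap}{{\mathscr{AP}}}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Veech's Theorem beyond the group]{Veech's Theorem beyond the group: injectivity points, recurrence and strongly prime points}
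\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Veech's Theorem, the map $p\mapsto px$ is injective on a locally compact group $G$ for every point $x$ of its compactification $G^\luc$. We study how far beyond $G$ this injectivity extends. If $G$ is $\sigma$-compact and $I$ is a closed right ideal of $G^\luc$, we prove that all these maps are injective on $G^\luc\setminus I$ if and only if $I$ contains every idempotent other than the identity. In particular, $px\ne qx$ for every $x$ and any two distinct strongly prime points $p$ and $q$.

For an arbitrary noncompact locally compact group, we obtain injectivity on an open subsemigroup that contains $G$ and a dense subset of $G^\luc\setminus G$. This removes all the hypotheses from the extensions of Veech's Theorem in $G^\luc$ due to Budak and Pym and to Filali and Galindo. We give applications to $\A(G)$-sets, to the Local Structure Theorem and to supports of invariant means.
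\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a noncompact locally compact group with identity $e$. The spectrum $G^\luc$ of the algebra $\luc(G)$ of bounded right uniformly continuous functions is a compact right topological semigroup, and the remainder $G^*=G^\luc\setminus G$ is a closed ideal in it. Much of what is known about this semigroup rests on the two theorems below. For the second one, recall that $T\subseteq G$ is \emph{right $U$-uniformly discrete} if the sets $Ut$, $t\in T$, are pairwise disjoint, and \emph{right uniformly discrete} if this holds for some neighbourhood $U$ of $e$.

\begin{theorem}[Veech's Theorem, \cite{V}]\label{veech}
If $s\in G$, $x\in G^\luc$ and $sx=x$, then $s=e$.
\end{theorem}

\begin{theorem}[Pym's Local Structure Theorem, \cite{Pym}; see also {\cite[Theorem 6.2]{FG}}]\label{LST}
Each point of $G^\luc$ lies in the closure of a right uniformly discrete set. Let $U$ and $V$ be relatively compact open neighbourhoods of $e$ with $\overline V\subseteq U$, and let $T$ be right $U$-uniformly discrete. Then $\overline T$ is the Stone-\v Cech compactification $\beta T$, the set $V\overline T$ is open in $G^\luc$, and $(v,p)\mapsto vp$ is a homeomorphism of $V\times\overline T$ onto $V\overline T$.
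\end{theorem}

For discrete groups, Theorem \ref{veech} is due to Ellis \cite{E}. Budak and Pym \cite{BP} began the search for larger sets with the same property. For $E\subseteq G^\luc$ they considered the set of \emph{injectivity points}
\[
\Inj(E)=\{x\in G^\luc\colon px\neq qx \text{ whenever } p,q\in E \text{ and } p\ne q\},
\]
so that Veech's Theorem reads $\Inj(G)=G^\luc$. They found an open set $E\supsetneq G$ with $\Inj(E)=G^\luc$ when $G$ is $\sigma$-compact and its canonical map into the Bohr compactification $G^\ap$ is not onto \cite[Theorem 4.1]{BP}. Filali and Galindo reached the same conclusion for metrizable groups that contain an infinite $\ap(G)$-interpolation set \cite[Theorem 6.9 and Corollary 6.11]{FG}. Both results need a supply of almost periodic functions. Neither applies when $G^\ap$ is trivial, as it is for $SL(2,\R)$ or for the group of finitely supported even permutations of $\N$.

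Related information comes from minimal flows. Glasner and Weiss \cite{GW} identified the interpolation sets for the algebra generated by the minimal functions on $\Z$, and Glasner, Tsankov, Weiss and Zucker \cite{GTWZ} did so for all countable discrete groups. It follows from their work that, if $p\neq q$ lie outside the closure of the minimal ideal of $\beta G$, then $px\ne qx$ for \emph{some} $x$ in that ideal. Veech's property asks for this inequality at \emph{every} $x$.

There is an obvious obstruction: if $u\in G^*$ is an idempotent, then $eu=uu$. Our main objective is to show that, for complements of closed ideals and $\sigma$-compact groups, there is no other. Let $\Omega$ be the smallest closed right ideal of $G^\luc$ that contains the idempotents of $G^*$, and let $G^\sigma$ be the union of the closures of the $\sigma$-compact subsets of $G$.

\begin{theorem}\label{main}
Let $G$ be a noncompact locally compact group and put $D=G^\sigma\setminus\Omega$.
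\begin{enumerate}
\item $D$ is an open subsemigroup of $G^\luc$ containing $G$, and $D\cap G^*$ is dense in $G^*$.
\item $\Inj(D)=G^\luc$.
\item If $G$ is $\sigma$-compact and $I$ is a closed right ideal of $G^\luc$, then
\[\Inj(G^\luc\setminus I)=G^\luc\]
if and only if $I$ contains every idempotent of $G^*$.
\end{enumerate}
\end{theorem}

Veech's Theorem corresponds to $I=G^*$, the largest proper right ideal. The choice $I=\overline{G^*G^*}$ gives Veech's property on the whole set of strongly prime points, the points characterized in \cite{FLP} and \cite[Section 7]{FG}. As far as we know, this is new even for $G=\Z$.

The usual proofs of Veech's Theorem colour a graph of bounded degree, whose edges join $y$ to $sy$. When $s$ is replaced by a point of $G^*$, infinitely many translations have to be handled at once, and the chromatic number may be infinite. We use the $n$-th translation only on a very small neighbourhood of $x$, and show that the neighbourhoods can be chosen so that the graph has no cycles. Almost periodic functions play no role.

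After the preliminaries of Section \ref{prelim}, we describe $\Omega$ by means of recurrent points and prove Statement (i) in Section \ref{sec:rec}. The graph is constructed in Section \ref{sec:forest}. Statements (ii) and (iii) are proved in Section \ref{sec:veech}, together with a stronger form, for subalgebras of $\luc(G)$, of the $\A$-Veech Theorem of \cite{FG}. Section \ref{sec:sp} deals with the consequences for Pym's Theorem and for strongly prime points. In the last section we observe that $\Omega$, and its analogue in smaller compactifications, carries all left invariant means.

\section{The compactifications $G^\luc$ and $G^\A$}\label{prelim}

Our notation is that of \cite{FG}; the standard facts recalled here can be found there and in \cite{BJM}. The group $G$ is always Hausdorff, locally compact and noncompact. It is an open dense subset of $G^\luc$, and closures are taken in $G^\luc$ unless another compactification is specified. For each $x\in G^\luc$ the map $p\mapsto px$ is continuous on $G^\luc$. The map $(s,x)\mapsto sx$ is continuous on $G\times G^\luc$; we refer to this as \emph{joint continuity}. Every nonempty closed subsemigroup of a compact right topological semigroup contains an idempotent \cite[Theorem 2.5]{HS}.

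Let $\A(G)$ be a unital left translation invariant $C^*$-subalgebra of $\luc(G)$, with spectrum $G^\A$. Restriction of characters is a continuous surjection $\rho\colon G^\luc\to G^\A$ that commutes with left translation by $G$. For $p\in G^\luc$ and $x\in G^\A$ we may therefore define
\begin{equation}\label{action}
p\cdot x=\lim_{s\to p,\ s\in G}sx=\rho(p\tilde x),\qquad\text{where } \tilde x \text{ is any point of }\rho^{-1}(x).
\end{equation}
The algebra is \emph{admissible} when $G^\A$ carries a multiplication making it a right topological semigroup and $\rho$ a homomorphism. If in addition $C_0(G)\subseteq\A(G)$, then $G$ is an open subset of $G^\A$ and $G^\A\setminus G$ is a closed two-sided ideal. We denote this remainder by $G^*$ as well.

Following \cite[Definition 3.1]{FG}, we call $T\subseteq G$ an \emph{$\A(G)$-set} if each open neighbourhood $U$ of $e$ contains the closure of an open neighbourhood $V$ of $e$ with this property: for every $T_1\subseteq T$, some $h\in\A(G)$ equals $1$ on $VT_1$ and $0$ off $UT_1$.

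We shall say that $(U,V)$ is \emph{adapted} to $T$ if $U$ and $V$ are symmetric, relatively compact, open neighbourhoods of $e$, $\overline V\subseteq U$, and $T$ is right $U$-uniformly discrete. Finitely many right uniformly discrete sets have a common adapted pair inside any given open subgroup. A right uniformly discrete set $T$ meets each compact subset of $G$ in a finite set. In particular $\overline T\cap G=T$ and $V\overline T\cap G=VT$.

Each $\sigma$-compact subset of $G$ lies in an open $\sigma$-compact subgroup $H$. The characteristic function of $H$ belongs to $\luc(G)$, so $\overline H$ is open and closed in $G^\luc$. Thus $G^\sigma$ is the directed union of the open sets $\overline H$. Right uniformly discrete subsets of such an $H$ are countable.

If $p\in\overline T$ and $P$ is a neighbourhood of $p$, then $p\in\overline{T\cap P}$. We use this constantly to shrink sets, along with the next lemma.

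\begin{lemma}\label{tube}
Let $C\subseteq G$ be compact and let $x,y\in G^\luc$.
\begin{enumerate}
\item If $N\subseteq G^\luc$ is closed and $Cx\cap N=\emptyset$, then $CP\cap N=\emptyset$ for some closed neighbourhood $P$ of $x$.
\item If $y\notin Cx$, then $CP\cap Q=\emptyset$ for some closed neighbourhoods $P$ of $x$ and $Q$ of $y$.
\item If $e\notin C$, then $CP\cap P=\emptyset$ for some closed neighbourhood $P$ of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) follows from joint continuity and the compactness of $C$. For (ii), apply (i) to a closed neighbourhood $Q$ of $y$ that misses the compact set $Cx$. If $e\notin C$, then $x\notin Cx$ by Veech's Theorem, and we get (iii) by intersecting the two neighbourhoods in (ii).
\end{proof}

\section{Recurrent points and the related ideal}\label{sec:rec}

In this section $\A(G)$ is admissible and $C_0(G)\subseteq\A(G)\subseteq\luc(G)$. We first identify the smallest closed ideal containing the idempotents of the remainder. For discrete $G$ and $G^\A=\beta G$ this was done by Protasov and Protasova \cite[Theorem 4.1]{PP}. In that case the points outside the ideal are the ultrafilters having a member that is scattered in the sense of Banakh, Protasov and Slobodianiuk \cite{BPS}.

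\begin{definition}
A point $p\in G^\A$ is \emph{recurrent} if $p\in G^*p$. The closure in $G^\A$ of the set of recurrent points is denoted by $\Omega_\A$.
\end{definition}

\begin{lemma}\label{ideal}
The set of recurrent points is invariant under left translation by $G$. The set $\Omega_\A$ is a two-sided ideal, and it is the smallest closed right ideal of $G^\A$ containing the idempotents of $G^*$. In particular $\Omega_\luc=\Omega$. Moreover, $\Omega_\A\subseteq\overline{(G^*)^n}$ for every $n\geq 1$.
\end{lemma}

\begin{proof}
If $p$ is recurrent, then $\{r\in G^*\colon rp=p\}$ is a nonempty closed subsemigroup and so contains an idempotent. Conversely, $uy=u(uy)$ is recurrent for every idempotent $u\in G^*$ and every $y\in G^\A$. The recurrent points thus form the right ideal generated by the idempotents of $G^*$. Its closure is a right ideal because right translations are continuous.

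If $p=rp$ and $s\in G$, then $sp=(srs^{-1})sp$. This gives the invariance, and a closed set invariant under $G$ is a left ideal. Finally, $p=rp$ with $r\in G^*$ implies that $p\in G^*$ and $p=r^{n-1}p\in(G^*)^n$.
\end{proof}

Next comes a form of the classical fact, going back to Birkhoff, that recurrent points are dense in a flow without wandering points. Our flows are not metrizable, so we use the familiar construction of idempotents from finite products (see \cite[Chapter 5]{HS}).

\begin{lemma}\label{birkhoff}
Let $H$ be a subgroup of $G$ and $W$ be a closed $H$-invariant subset of $G^\A$. Suppose that, for each nonempty relatively open $O\subseteq W$, the set $\{s\in H\colon sO\cap O\neq\emptyset\}$ is not relatively compact in $G$. Then $W\subseteq\Omega_\A$.
\end{lemma}

\begin{proof}
By regularity, it suffices to find a recurrent point in the closure of a given nonempty relatively open set $O_0\subseteq W$. Fix a compact neighbourhood $U$ of $e$. The hypothesis lets us choose inductively $s_n\in H\setminus\bigcup_{i<n}Us_i$ and nonempty relatively open sets $O_n\subseteq W$ such that
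\[\overline{O_n}\cup s_nO_n\subseteq O_{n-1}\qquad(n\geq1).\]
Pick $y\in\bigcap_nO_n$. Let $\Pi_m$ consist of the products $s_{i_1}\cdots s_{i_k}$ with $k\geq1$ and $m\le i_1<\dots<i_k$. Then $\Pi_1y\subseteq O_0$.

The set $\Sigma=\bigcap_m\overline{\Pi_m}$ is a subsemigroup. Indeed, let $a,b\in\Sigma$. For $s\in\Pi_m$ we have $s\Pi_{m'}\subseteq\Pi_m$ when $m'$ is large, so $sb\in\overline{\Pi_m}$; letting $s\to a$ gives $ab\in\overline{\Pi_m}$. The cluster points of $(s_n)$ belong to $\Sigma$ and none of them lies in $G$. Hence $\Sigma\cap G^*$ is a nonempty closed subsemigroup, and it contains an idempotent $u$. The point $uy$ is recurrent and belongs to $\overline{O_0}$.
\end{proof}

We now return to $G^\luc$.

\begin{lemma}\label{norec}
If $T$ is right uniformly discrete and $\overline T$ contains no recurrent point, then $\overline T\cap\Omega=\emptyset$.
\end{lemma}

\begin{proof}
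Let $(U,V)$ be adapted to $T$. By Lemma \ref{ideal} there is no recurrent point in $V\overline T$, and this set is open by Theorem \ref{LST}.
\end{proof}

The following is Statement (i) of Theorem \ref{main}. The density is obtained from the usual inductive construction of t-sets, cf.\ \cite[Example 3.10]{FG}.

\begin{proposition}\label{D}
The set $D=G^\sigma\setminus\Omega$ is an open subsemigroup of $G^\luc$ containing $G$, and $D\cap G^*$ is dense in $G^*$.
\end{proposition}

\begin{proof}
The set $D$ is open and invariant under left translation by $G$. It contains $G$ because $\Omega\subseteq G^*$.

\medskip
\textbf{Claim 1:} \emph{$D\cap G^*$ is dense in $G^*$.}

Let $O$ be a closed neighbourhood of a point of $G^*$, so that $O\cap G$ is not relatively compact in $G$. Fix a symmetric, relatively compact, open neighbourhood $U$ of $e$ and choose inductively
\[
t_n\in (O\cap G)\setminus\bigcup_{i<n}C_nt_i,\qquad\text{where}\quad C_n=\bigl(\overline U\cup\{t_i^{\pm1}\colon i<n\}\bigr)^{2n}.
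\]
Then $t_mt_n^{-1}\notin C_{\max\{m,n\}}$ for $m\ne n$. In particular $T=\{t_n\colon n\geq1\}$ is right $U$-uniformly discrete; let $(U,V)$ be adapted to $T$. The set $H=\bigcup_nC_n$ is an open subgroup containing $T$, and each of its compact subsets lies in some $C_n$.

Let $s\in G\setminus U$. If $st_n\in Vt_m$, then $m\ne n$ and $t_mt_n^{-1}$ lies in the compact set $\overline Vs\cap H$. This can happen only for finitely many $n$. Since $V\overline T$ is open, it follows that $sa\notin V\overline T$ for every $a\in\overline T\cap G^*$. Letting $s$ tend to a point of $G^*$, we obtain $G^*a\cap V\overline T=\emptyset$. So $\overline T$ contains no recurrent point. By Lemma \ref{norec}, the nonempty set $\overline T\cap G^*$ is contained in $D\cap O$.

\medskip
\textbf{Claim 2:} \emph{If $p,q\in D$, then $pq\in D$.}

We may assume that $p\in G^*$. Choose an open $\sigma$-compact subgroup $H$ and right uniformly discrete sets $P,Q\subseteq H$ with $p\in\overline P$, $q\in\overline Q$ and $(\overline P\cup\overline Q)\cap\Omega=\emptyset$. Let $(U,V)$ be adapted to both, with $U\subseteq H$. Since $q$ is not recurrent, Veech's Theorem shows that $q$ is not in the compact set $(G^\luc\setminus U)q$. After shrinking $Q$, we may assume that $\overline Q$ misses this set.

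Enumerate $P=\{p_1,p_2,\dots\}$ without repetitions. Let $C_1\subseteq C_2\subseteq\cdots$ be compact symmetric subsets of $H$ whose interiors cover $H$, with $U^2\subseteq C_1$ and $p_n\in C_n$. Lemma \ref{tube}(i) provides sets $Q_n\subseteq Q$ with $q\in\overline{Q_n}$ and $(C_n^3\setminus U)Q_n\cap Q=\emptyset$. As $Q$ is right $U$-uniformly discrete, $C_n^3y\cap Q=\{y\}$ for $y\in Q_n$. Consequently, for $y\in Q_n$, $y'\in Q_m$ and $g\in C_{\max\{m,n\}}$,
\begin{equation}\label{unique}
gp_ny=p_my'\quad\Longrightarrow\quad y=y'\ \text{ and }\ gp_n=p_m.
\end{equation}
Indeed, $y'\in C_n^3y$ if $n\ge m$, and $y\in C_m^3y'$ if $m\geq n$.

Put $R=\bigcup_np_nQ_n\subseteq H$. Then $pq\in\overline R$. Taking $g\in U^2$ in \eqref{unique}, we see that $R$ is right $U$-uniformly discrete and that the sets $p_nQ_n$ are pairwise disjoint. The map sending $p_nQ_n$ to $p_n$ therefore extends to a continuous map $\theta\colon\overline R\to\overline P$. By Lemma \ref{norec}, it remains to rule out a point $a\in\overline R$ with $a=ra$ for some $r\in G^*$.

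Suppose that $a$ is such a point. We first check that
\begin{equation}\label{equiv}
\theta(sa)=s\theta(a)\qquad\text{whenever } s\in G \text{ and } sa\in\overline R.
\end{equation}
Take a net $a_\alpha\in p_{n_\alpha}Q_{n_\alpha}$ converging to $a$. No set $p_n\overline Q$ contains a recurrent point, so $n_\alpha\to\infty$. By Theorem \ref{LST}, eventually $sa_\alpha=v_\alpha b_\alpha$, where $v_\alpha\in V$, $b_\alpha\in R$, $v_\alpha\to e$ and $b_\alpha\to sa$. In particular $s\in H$, and so $v_\alpha^{-1}s\in C_{n_\alpha}$ eventually. Now \eqref{unique} gives $\theta(b_\alpha)=v_\alpha^{-1}s\theta(a_\alpha)$, and \eqref{equiv} follows by joint continuity.

Let $(s_\beta)$ be a net in $G$ converging to $r$. Then $s_\beta a\to a$, so eventually $s_\beta a\in v_\beta\overline R$ with $v_\beta\in V$ and $v_\beta\to e$. The net $s'_\beta=v_\beta^{-1}s_\beta$ still converges to $r$, and \eqref{equiv} yields
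\[\theta(a)=\lim_\beta\theta(s'_\beta a)=\lim_\beta s'_\beta\theta(a)=r\theta(a).\]
So $\theta(a)$ is a recurrent point in $\overline P$, a contradiction.
\end{proof}

\section{Relatively thin sets and forests}\label{sec:forest}

This section contains the core of the proof. We fix a point $x\in G^\luc$ and an open $\sigma$-compact subgroup $H$ of $G$. The point $x$ need not belong to $\overline H$, or even to $G^\sigma$. Put
\[S=\{r\in\overline H\cap G^*\colon rx=x\}.\]

A subset of a discrete group is thin when its closure meets each orbit in $G^*$ at most once. We impose such a condition only on the orbits of points of $S$. The definition is in the spirit of the relatively thin sets of Lutsenko and Protasov \cite{LP}.

\begin{definition}
A set $T\subseteq H$ is \emph{$x$-thin} if it is right uniformly discrete and, for each $r\in S$, there is at most one $s\in H$ with $sr\in\overline T$.
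\end{definition}

Subsets of $x$-thin sets are $x$-thin. Adding a point of $H$ preserves right uniform discreteness and does not change $\overline T\cap G^*$, so it also preserves $x$-thinness.

\begin{lemma}\label{double}
Let $T$ be $x$-thin, $L\subseteq H$ be compact and $U$ be an open neighbourhood of $e$ in $G$. If $F$ is the closure in $G^\luc$ of
\[\{w\in H\setminus U\colon Lw\cap T\text{ has at least two points}\},\]
then $x\notin Fx$.
\end{lemma}

\begin{proof}
Since $e\notin F$, no point of $F\cap G$ fixes $x$, by Veech's Theorem. Let $r\in F\cap G^*$. There are a net $w_\alpha\to r$ in $H$ and $k_\alpha,k'_\alpha\in L$ such that $k_\alpha w_\alpha$ and $k'_\alpha w_\alpha$ are distinct points of $T$. Passing to a subnet, we may assume that $k_\alpha\to k$ and $k'_\alpha\to k'$ in $L$. As $T$ is right uniformly discrete, $k'_\alpha k_\alpha^{-1}$ stays outside a fixed neighbourhood of $e$, and so $k\ne k'$. By joint continuity both $kr$ and $k'r$ lie in $\overline T$. Hence $r\notin S$. Since $r\in\overline H\cap G^*$, this means that $rx\ne x$.
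\end{proof}

In the next lemma, $\pi\colon V\overline Z\to\overline Z$ is the continuous projection $\pi(va)=a$ supplied by Theorem \ref{LST}. It maps $V\overline Z\cap G=VZ$ onto $Z$.

\begin{lemma}\label{forest}
Let $T=\{t_1,t_2,\dots\}$ be an infinite $x$-thin set, enumerated without repetitions. Let $Y,Z\subseteq G$ be right uniformly discrete, and let $(U,V)$ be adapted to $T$, $Y$ and $Z$, with $U\subseteq H$. Suppose that $Tx\subseteq V\overline Z$. Then there are neighbourhoods $O_n$ of $x$, with $t_nO_n\subseteq V\overline Z$, such that the following bipartite graph $\Gamma$ has neither multiple edges nor cycles.

The vertex set of $\Gamma$ is the disjoint union of a copy of $Y$ and a copy of $Z$. For each $n\geq1$ and each $y\in Y\cap O_n$, an edge with label $n$ joins $y\in Y$ to $\pi(t_ny)\in Z$.
\end{lemma}

\begin{proof}
Define compact subsets of $H$ by
\[
A_n=\{e\}\cup\bigcup_{i\le n}\bigl(\overline Vt_i\cup t_i^{-1}\overline V\bigr),\qquad K_n=A_n^{2^{n+1}},\qquad L_n=\overline VK_n.
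\]
Let $F_n$ be the compact set that Lemma \ref{double} associates with $T$, $L_n$ and $U$. Then $F_nx$ is compact and does not contain $x$. Choose a closed neighbourhood $N_n$ of $x$ with $F_nx\cap N_n=\emptyset$.

For each $n$, choose a neighbourhood $O_n$ of $x$ such that
\begin{align}
&O_n\subseteq N_n\quad\text{and}\quad t_nO_n\subseteq V\overline Z,\label{a}\\
&(K_n\setminus U)\,O_n\cap O_n=\emptyset,\label{b}\\
&(F_m\cap L_m^{-1}t_n)\,O_n\cap N_m=\emptyset\qquad\text{for }1\le m\le n.\label{c}
\end{align}
These are finitely many conditions, and each holds for all small enough neighbourhoods. For \eqref{a} this is because $V\overline Z$ is open, and for \eqref{b} it is Lemma \ref{tube}(iii). For \eqref{c} it is Lemma \ref{tube}(i), since $F_m\cap L_m^{-1}t_n$ is a compact subset of $G$ and $F_mx\cap N_m=\emptyset$.

If $\pi(t_iy)=\pi(t_jy)$, then $Vt_i\cap Vt_j\neq\emptyset$ and so $i=j$. Thus $\Gamma$ has no multiple edges. If an edge with label at most $n$ has ends $a$ and $b$, then, regarding these as elements of $G$, we have $ab^{-1}\in A_n$. Also, distinct points $y,y'\in Y$ satisfy $y'y^{-1}\notin U$, so \eqref{b} gives
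\begin{equation}\label{sep}
y'y^{-1}\notin K_n\qquad\text{for distinct } y,y'\in Y\cap O_n.
\end{equation}
Paths in $\Gamma$ are understood to be finite and without repeated vertices.

\medskip
\textbf{Claim 1:} \emph{A path whose labels are all at most $n$ has at most $2^{n+1}-2$ edges. In particular, if $n\geq1$, any two of its vertices $a$ and $b$ satisfy $ab^{-1}\in K_n$.}

We argue by induction, the case $n=0$ being trivial. Let $n\geq1$ and suppose that the edges of the path with label $n$ do not all have the same end in $Y$. Then two of them, with no edge labelled $n$ between them, have distinct ends $y,y'\in Y\cap O_n$. By the inductive hypothesis at most $2^n-2$ edges lie between these two. So $y$ and $y'$ are joined by at most $2^n$ edges of the path, and $y'y^{-1}\in A_n^{2^n}\subseteq K_n$. This contradicts \eqref{sep}.

All edges of the path with label $n$ therefore share a vertex. There are at most two of them, and the other edges form at most two paths with labels at most $n-1$. The total number of edges is at most $2+2(2^n-2)=2^{n+1}-2$.

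\medskip
\textbf{Claim 2:} \emph{$\Gamma$ has no cycles.}

Suppose that there is a cycle. Let $n$ be its largest label, and let $y\in Y\cap O_n$ be the end in $Y$ of one of its edges with that label. The neighbours of $y$ on the cycle are $z_1=\pi(t_ny)$ and $z_2=\pi(t_jy)$ for some $j<n$. Deleting $y$ leaves a path from $z_1$ to $z_2$ with at least two edges. Let $m\le n$ be the largest label on this path, and let $y'\in Y\cap O_m$ be the end in $Y$ of one of its edges with label $m$.

Put $w=y'y^{-1}$. Since $y'\ne y$, we have $w\notin U$. By Claim 1, $z_1,z_2\in K_my'$. Hence
\[t_ny,\ t_jy\in VK_my'\subseteq L_mwy,\]
that is, $t_n$ and $t_j$ both belong to $L_mw$. It follows that $w\in L_m^{-1}t_n\subseteq H$, and then that $w\in F_m$. Now \eqref{c} gives $y'=wy\notin N_m$, whereas $y'\in O_m\subseteq N_m$ by \eqref{a}. This contradiction completes the proof.
\end{proof}

\begin{theorem}\label{thin}
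Let $T$ be $x$-thin. Then $p\mapsto px$ is injective on $\overline T$, and $\overline T\cap HS=\emptyset$.
\end{theorem}

\begin{proof}
Suppose that $p,q\in\overline T$ are distinct and that $px=qx=z$. By Theorem \ref{LST} there are right uniformly discrete sets $Y$ and $Z$ with $x\in\overline Y$ and $z\in\overline Z$. Let $(U,V)$ be adapted to $T$, $Y$ and $Z$, with $U\subseteq H$. The set $\{a\in G^\luc\colon ax\in V\overline Z\}$ is open and contains $p$ and $q$. Replacing $T$ by its intersection with this set, we may assume that $Tx\subseteq V\overline Z$. By Veech's Theorem $p$ and $q$ are not both in $G$, so $T$ is countably infinite. Let $t_n$, $O_n$ and $\Gamma$ be as in Lemma \ref{forest}.

Since $\overline T=\beta T$, there is a continuous function $\phi\colon\overline T\to\Z/2\Z$ with $\phi(p)\neq\phi(q)$. Give each edge of $\Gamma$ with label $n$ the weight $\phi(t_n)$. Choose a root in each component of $\Gamma$, and colour each vertex with the sum of the weights along the unique path joining it to the root. We obtain functions $c\colon Y\to\Z/2\Z$ and $d\colon Z\to\Z/2\Z$ such that
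\[d(\pi(t_ny))=c(y)+\phi(t_n)\qquad\text{for all } n\geq 1\text{ and } y\in Y\cap O_n.\]
Extend $c$ and $d$ continuously to $\overline Y=\beta Y$ and $\overline Z=\beta Z$. For fixed $n$, let $y\to x$ in $Y\cap O_n$. As $\pi$ is continuous, we get
\[d(\pi(tx))=c(x)+\phi(t)\qquad\text{for all } t\in T.\]
Letting $t\to p$ gives $d(z)=c(x)+\phi(p)$, and letting $t\to q$ gives $d(z)=c(x)+\phi(q)$. This is impossible, and the first assertion follows.

Suppose now that $sr\in\overline T$, with $s\in H$ and $r\in S$. Then $s\in G$ and $sr\in G^*$ are distinct points in the closure of the $x$-thin set $T\cup\{s\}$, and $(sr)x=sx$. This contradicts the first assertion.
\end{proof}

\section{Veech's Theorem}\label{sec:veech}

Theorem \ref{thin} has a self-improving character: if $\overline T$ meets each orbit $Hr$, $r\in S$, at most once, then it meets none of them. This prevents $\overline{HS}$ from having wandering points, and is the reason why $\Omega$ appears in Theorem \ref{main}.

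\subsection{Injectivity points in $G^\luc$}

\begin{proposition}\label{stab}
With $x$, $H$ and $S$ as in Section \ref{sec:forest}, we have $HS\subseteq\Omega$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{birkhoff} to the closed $H$-invariant set $W=\overline{HS}\subseteq\overline H$. Suppose that its hypothesis fails. Then there are an open set $O\subseteq G^\luc$ meeting $W$ and a compact set $C\subseteq G$ such that
\[\{g\in H\colon g(O\cap W)\cap(O\cap W)\neq\emptyset\}\subseteq C.\]
Pick $a\in O\cap HS$, a right uniformly discrete set $T_0$ with $a\in\overline{T_0}$, and a pair $(U,V)$ adapted to $T_0$. By Lemma \ref{tube}(iii), $a$ has a closed neighbourhood $P\subseteq O\cap\overline H$ with $(C\setminus V)P\cap P=\emptyset$. Put $T=T_0\cap P$. Then $T\subseteq H$ and $a\in\overline T\subseteq P$.

We check that $T$ is $x$-thin. Let $r\in S$ and $s,s'\in H$ be such that $sr,s'r\in\overline T$, and put $g=s's^{-1}$, so that $g(sr)=s'r$. Both points lie in $O\cap W$, hence $g\in C$. Both lie in $P$, hence $g\in V$. Since multiplication is injective on $V\times\overline T$, the equality $g(sr)=e(s'r)$ forces $g=e$.

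Theorem \ref{thin} now gives $\overline T\cap HS=\emptyset$, although $a$ belongs to this intersection.
\end{proof}

We can now prove Statement (ii) of Theorem \ref{main}.

\begin{theorem}\label{inj}
Let $G$ be a noncompact locally compact group, and let $p$ and $q$ be distinct points of $D=G^\sigma\setminus\Omega$. Then $px\neq qx$ for every $x\in G^\luc$.
\end{theorem}

\begin{proof}
Fix $x\in G^\luc$. If $q=sp$ for some $s\in G$, then $s\ne e$ and $qx=s(px)\ne px$ by Veech's Theorem.

Suppose that $q\notin Gp$. Choose an open $\sigma$-compact subgroup $H$ with $p,q\in\overline H$, and let $S$ be as in Section \ref{sec:forest}. Choose right uniformly discrete sets $T_1$ and $T_2$ with $p\in\overline{T_1}$ and $q\in\overline{T_2}$, and a pair $(U,V)$ adapted to both. By Lemma \ref{tube}(ii) there are closed neighbourhoods $P$ of $p$ and $Q$ of $q$, contained in the open set $\overline H\setminus\Omega$, such that $\overline U{}^{\,2}P\cap Q=\emptyset$. Then
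\[T=(T_1\cap P)\cup(T_2\cap Q)\]
is a right $U$-uniformly discrete subset of $H$, its closure contains $p$ and $q$, and $\overline T\cap\Omega=\emptyset$. By Proposition \ref{stab}, $\overline T$ misses $HS$. So $T$ is $x$-thin, and $px\ne qx$ by Theorem \ref{thin}.
\end{proof}

Together with Proposition \ref{D}, this gives the conclusion of \cite[Theorem 4.1]{BP} and of \cite[Corollary 6.11]{FG} for every noncompact locally compact group, with an open set whose trace on $G^*$ is dense. For $\sigma$-compact groups we obtain the following characterization, which completes the proof of Theorem \ref{main}.

\begin{corollary}\label{sharp}
Let $G$ be $\sigma$-compact and let $I$ be a closed right ideal of $G^\luc$. The following statements are equivalent.
\begin{enumerate}
\item $\Inj(G^\luc\setminus I)=G^\luc$.
\item $px\ne x$ for every $x\in G^\luc$ and every $p\in G^\luc\setminus I$, $p\neq e$.
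\item $I$ contains every idempotent of $G^*$.
\item $\Omega\subseteq I$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $e\in I$, then $I=G^\luc$ and all four statements hold. So assume that $e\notin I$. Then (i)$\implies$(ii) is obtained by comparing $p$ with $e$, and (ii)$\implies$(iii) by taking $x=p$. The implication (iii)$\implies$(iv) is the definition of $\Omega$. Since $G^\sigma=G^\luc$, the implication (iv)$\implies$(i) is Theorem \ref{inj}.
\end{proof}

\subsection{The $\A$-Veech Theorem}

Filali and Galindo proved that, if $z\in G^\A$ is in the closure of a right uniformly discrete $\A(G)$-set, then $sz\ne z$ for all $s\in G\setminus\{e\}$ \cite[Theorem 5.2]{FG}. For subalgebras of $\luc(G)$ on a locally compact group, we can replace $G$ by the semigroup $D$, acting as in \eqref{action}. Uniform discreteness is not needed.

\begin{theorem}\label{Aveech}
Let $\A(G)$ be a unital left translation invariant $C^*$-subalgebra of $\luc(G)$, let $T$ be an $\A(G)$-set and let $z$ be in the closure of $T$ in $G^\A$. Then, for each $x\in G^\A$, the equation $p\cdot x=z$ has at most one solution $p\in D$. In particular, $p\cdot z\ne z$ for every $p\in D\setminus\{e\}$.
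\end{theorem}

\begin{proof}
By compactness, $z=\rho(\tilde z)$ for some $\tilde z$ in the closure of $T$ in $G^\luc$. We show that $\rho^{-1}(z)=\{\tilde z\}$. Let $O$ be a closed neighbourhood of $\tilde z$. Choose an open neighbourhood $U$ of $e$ and a neighbourhood $P$ of $\tilde z$ with $UP\subseteq O$, and put $T_1=T\cap P$. Some $h\in\A(G)$ equals $1$ on $T_1$ and $0$ off $UT_1$. Its extension to $G^\luc$ equals $1$ at $\tilde z$, vanishes off $O$, and is constant on $\rho^{-1}(z)$. Hence $\rho^{-1}(z)\subseteq O$. As $O$ was arbitrary, $\rho^{-1}(z)=\{\tilde z\}$.

Let $\tilde x\in\rho^{-1}(x)$. If $p,q\in D$ and $p\cdot x=q\cdot x=z$, then $p\tilde x=\tilde z=q\tilde x$ by \eqref{action}, and $p=q$ by Theorem \ref{inj}.
\end{proof}

\begin{remark}
Some restriction on $z$ is necessary: in the one-point compactification of $G$, the point at infinity is fixed by every $p$. Note also that \cite[Theorem 5.2]{FG} allows arbitrary topological groups and algebras of bounded continuous functions. We make no claim in that generality.
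\end{remark}

\section{Pym's Theorem and strongly prime points}\label{sec:sp}

Theorem \ref{LST} describes a neighbourhood of each point of $G^\luc$ as a product. Around points of $D$, this product structure survives every right translation, and so it is reproduced in every left ideal, including the minimal ones. The translated set is in general no longer open.

\begin{theorem}\label{locals}
Let $p\in D$. There are a countable set $T\subseteq G$ with $p\in\overline T$ and a pair $(U,V)$ adapted to $T$ such that, for every $x\in G^\luc$:
\begin{enumerate}
\item $(v,a)\mapsto vax$ is a homeomorphism of $V\times\beta T$ onto $V\overline Tx$;
\item each bounded function on $T$ has the form $t\mapsto f(tx)$ for some continuous function $f$ on $G^\luc$.
\end{enumerate}
Any countable right uniformly discrete set $T$ whose closure contains no recurrent point has properties \textup{(i)} and \textup{(ii)}, for any adapted pair.
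\end{theorem}

\begin{proof}
Choose an open $\sigma$-compact subgroup $H$ with $p\in\overline H$. Take a right uniformly discrete set having $p$ in its closure and intersect it with a closed neighbourhood of $p$ contained in $\overline H\setminus\Omega$. The result is a set $T$ as in the last sentence of the theorem, so it suffices to prove that sentence.

By Lemma \ref{norec} and the invariance of $D$, the compact set $\overline V\,\overline T$ is contained in $D$. Right translation by $x$ is continuous and, by Theorem \ref{inj}, injective on this set. It is therefore a homeomorphism onto its image. Statement (i) now follows from Theorem \ref{LST}. In particular $\overline Tx$ is a closed copy of $\beta T$, and (ii) follows from Tietze's Theorem.
\end{proof}

A point of $G^\luc$ is \emph{prime} if it is not in $G^*G^*$, and \emph{strongly prime} if it is not in $\overline{G^*G^*}$. Strongly prime points were characterized through translation-finite sets in \cite{FLP} for discrete groups, and through translation-compact sets in \cite[Theorem 7.9]{FG} for locally compact groups. We now see that they cancel just as the elements of $G$ do.

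\begin{corollary}\label{sprime}
Let $p$ and $q$ be distinct strongly prime points in $G^\sigma$. Then $px\ne qx$ for every $x\in G^\luc$. If $G$ is $\sigma$-compact, then
\[\Inj\bigl(G^\luc\setminus\overline{(G^*)^n}\bigr)=G^\luc\qquad\text{for every } n\geq1.\]
\end{corollary}

\begin{proof}
By Lemma \ref{ideal}, $\Omega\subseteq\overline{(G^*)^n}$ for every $n$. Apply Theorem \ref{inj}.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item Theorem \ref{inj} always reaches beyond the strongly prime points. By Proposition \ref{D}, the product of two points of $D\cap G^*$ lies in $D$, and it is not even prime.
\item Corollary \ref{sprime} cannot be obtained by separating points in $G^\ap$, even when $G=\Z$. The gaps in $T=\{n^2\colon n\ge1\}$ tend to infinity, so all points of $\overline T$ are strongly prime. On the other hand, it is well known that $0$ is in the closure of $T$ in $\Z^\ap$. Hence some $p\in\overline T$ is not separated from $0$ by any almost periodic function.
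\end{enumerate}
\end{remarks}

Strongly prime cannot be weakened to prime in Corollary \ref{sprime}. The next example uses a cluster point of a sequence of minimal idempotents, a device familiar from \cite[Chapter 8]{HS}.

\begin{example}
\emph{There are a prime point $r\in\Z^*$ and a point $u\in\beta\Z$ with $r+u=0+u$.}
\end{example}

\begin{proof}
Partition $\N$ into infinite sets $J_1,J_2,\dots$ and put $X_n=\Z\cap\bigcup_{j\in J_n}[4^j,2\cdot4^j]$. Since $X_n$ contains arbitrarily long intervals, $\overline{X_n}$ contains a minimal left ideal of $\beta\Z$. Fix a minimal right ideal $R$. Every minimal left ideal meets $R$ in a group (see \cite[Chapters 1 and 2]{HS}), so there are idempotents $u_n\in R\cap\overline{X_n}$. As $R=u_n+\beta\Z$, the point $u=u_1$ satisfies $u_n+u=u$ for all $n$. Let $r\in\Z^*$ be a cluster point of the sequence $(u_n)$. Then $r+u=u$.

Put $A_k=\bigcup_{n\ge k}(X_n\cap n!\Z)$. Idempotents belong to $\overline{m\Z}$ for all $m\geq1$, so $r\in\overline{A_k}$ for every $k$. Suppose that $r=a+b$ with $a,b\in\Z^*$. Then each set $B_k=\{s\in\Z\colon s+b\in\overline{A_k}\}$ is infinite. Let $s\in B_1$ and $s'\in B_k$. The gaps between the intervals $[4^j,2\cdot4^j]$ tend to infinity, so $(A_1\setminus A_k)-s$ and $A_k-s'$ have finite intersection. Hence $s+b\notin\overline{A_1\setminus A_k}$, that is, $s\in B_k$. Thus $B_1=B_k$ for all $k$. Since $A_k\subseteq k!\Z$, any two elements of $B_1$ are congruent modulo $k!$ for all $k$. This is impossible because $B_1$ is infinite. So $r$ is prime.
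\end{proof}

\section{Supports of invariant means}

In \cite[Theorem 8.3]{FG}, left invariant means on $\A(G)$ are shown to be supported in $\overline{G^*G^*}$ in two cases: when $\A(G)$ contains the algebra $\luc_*(G)$ introduced there, and when $G$ is Abelian and $\A(G)$ contains $\wap(G)$. In both cases $C_0(G)\subseteq\A(G)$. As a by-product of Lemma \ref{birkhoff}, Poincar\'e's recurrence argument shows that this last condition suffices, and it places the support in a smaller ideal. For discrete $G$ and $\A(G)=\ell_\infty(G)$ the result is \cite[Theorem 2]{BPS}.

\begin{proposition}
Let $\A(G)$ be admissible, with $C_0(G)\subseteq\A(G)\subseteq\luc(G)$, and let $\mu$ be a left invariant mean on $\A(G)$. Then, in $G^\A$,
\[\supp\mu\subseteq\Omega_\A\subseteq\bigcap_{n\geq1}\overline{(G^*)^n}.\]
\end{proposition}

\begin{proof}
Regard $\mu$ as an invariant regular probability measure on $G^\A$. Its support $W$ is closed and $G$-invariant. Let $O\subseteq W$ be nonempty and relatively open, so that $\mu(O)>0$, and let $C\subseteq G$ be compact. Choose $g_1,g_2,\ldots\in G$ with $g_i^{-1}g_j\notin C$ for $i<j$. The sets $g_iO$ have the same positive measure, so two of them meet. Hence $sO\cap O\neq\emptyset$ for some $s\notin C$. The two inclusions follow from Lemmas \ref{birkhoff} and \ref{ideal}.
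\end{proof}

\begin{remarks}
We close with two questions that we have not been able to answer.
\begin{enumerate}
\item Does Corollary \ref{sharp} hold without $\sigma$-compactness? Lemma \ref{forest} uses the countability of $T$ in an essential way, and this is the only reason for the presence of $G^\sigma$ in Theorem \ref{inj}.
\item Corollary \ref{sharp} is sharp among complements of closed right ideals, but it does not describe all open sets $O$ with $\Inj(O)=G^\luc$. Such a set contains no point $su$ with $s\in G$ and $u\in G^*$ idempotent. Otherwise the open set $\{a\in O\colon au\in O\}$ would contain $su$, hence some $t\in G$, and the distinct points $t,tu\in O$ would satisfy $tu=(tu)u$. Is this necessary condition also sufficient when $G$ is $\sigma$-compact?
\end{enumerate}
\end{remarks}

\begin{thebibliography}{99}

\bibitem{BPS} T. Banakh, I. Protasov and S. Slobodianiuk, \emph{Scattered subsets of groups}, Ukrainian Math. J. \textbf{67} (2015), 347--356; arXiv:1312.6946.

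\bibitem{BJM} J. F. Berglund, H. D. Junghenn and P. Milnes, \emph{Analysis on Semigroups}, Wiley, New York, 1989.

\bibitem{BP} T. Budak and J. Pym, \emph{Local topological structure in the LUC compactification of a locally compact group and its relationship with Veech's theorem}, Semigroup Forum \textbf{73} (2006), 159--174.

\bibitem{E} R. Ellis, \emph{Universal minimal sets}, Proc. Amer. Math. Soc. \textbf{11} (1960), 540--543.

\bibitem{FG} M. Filali and J. Galindo, \emph{Algebraic structure of semigroup compactifications: Pym's and Veech's Theorems and strongly prime points}, J. Math. Anal. Appl. \textbf{456} (2017), 117--150. (Numbering as in the arXiv version of September 2017.)

\bibitem{FLP} M. Filali, Ie. Lutsenko and I. Protasov, \emph{Boolean group ideals and the ideal structure of $\beta G$}, Mat. Stud. \textbf{31} (2009), 19--28.

\bibitem{GTWZ} E. Glasner, T. Tsankov, B. Weiss and A. Zucker, \emph{Bernoulli disjointness}, Duke Math. J. \textbf{170} (2021), 615--651; arXiv:1901.03406.

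\bibitem{GW} S. Glasner and B. Weiss, \emph{Interpolation sets for subalgebras of $l^\infty(\Z)$}, Israel J. Math. \textbf{44} (1983), 345--360.

\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone-\v Cech Compactification}, de Gruyter, Berlin, 1998.

\bibitem{LP} Ie. Lutsenko and I. Protasov, \emph{Relatively thin and sparse subsets of groups}, Ukrainian Math. J. \textbf{63} (2011), 254--264.

\bibitem{PP} I. Protasov and K. Protasova, \emph{Ideals in $\mathcal P_G$ and $\beta G$}, arXiv:1704.02494.

\bibitem{Pym} J. Pym, \emph{A note on $G^{LUC}$ and Veech's theorem}, Semigroup Forum \textbf{59} (1999), 171--174.

\bibitem{V} W. A. Veech, \emph{Topological dynamics}, Bull. Amer. Math. Soc. \textbf{83} (1977), 775--830.

\end{thebibliography}

\end{document}
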